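\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\CR}{\mathcal{CR}_\varphi}

\begin{document}

\title{\bf The random case of Conley's theorem:\\ a short construction of the complete Lyapunov function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu proved that a random dynamical system on a compact metric space has a complete Lyapunov function when the base is a separable metric space. We give a short proof that starts from the chains and needs no theory of random attractors. Its only tool is the family of fibrewise continuous $[0,\infty]$-valued functions that grow exactly like $e^t$ along orbits. The base may be any probability space, and the Lyapunov function obtained is continuous in the state variable. A small change in the argument covers Polish state spaces.
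\end{abstract}

\section{Introduction and main result}

Conley \cite{Con} showed that a flow runs downhill everywhere outside its chain recurrent set.

\begin{theorem}{\bf (Conley).}
Every flow on a compact metric space admits a continuous real function that decreases strictly along orbits outside the chain recurrent set. On that set the function has nowhere dense range, and its level sets are the chain transitive components.
\end{theorem}

Such a function is called a complete Lyapunov function. Franks \cite{Fra} and Hurley \cite{Hu} obtained versions for maps and for noncompact spaces. For random dynamical systems (RDS), Liu \cite{Liu1} introduced chain recurrence and described it by random attractors. In \cite[Theorem 1.2]{Liu2} he constructed a complete Lyapunov function, assuming that the base is a separable metric space with its Borel $\sigma$-algebra. Semiflows are treated, with weaker conclusions, in \cite{Liu3}, and another notion of chain for noncompact spaces is studied in \cite{CD}. (Statement numbers refer to the arXiv versions.)

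The construction in \cite{Liu2} is the only one we know for random flows. It starts from the attractor theorem of \cite{Liu1}, passes to forward invariant neighborhoods, and attaches an entrance time to each attractor. It then selects countably many attractors by approximating random variables in the mean, a step whose details are omitted there. Finally it returns to chains to identify the components. We replace all of this by three lemmas and obtain slightly more.

\begin{theorem}\label{main}
Let $\varphi$ be an RDS on a compact metric space $X$ over an arbitrary probability space $(\Omega,\mathcal F,\mathbb P)$. Then $\varphi$ has a complete Lyapunov function $L$ (Definition \ref{LY}) such that $L(\omega,\cdot)$ is continuous for every $\omega$.
\end{theorem}

We work with the fibrewise continuous solutions $h:\Omega\times X\to[0,\infty]$ of
\[
h(\theta_t\omega,\varphi(t,\omega)x)=e^t\,h(\omega,x).
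\]
Each solution is a barrier to chains (Lemma \ref{barrier}). Conversely, the set of points reached by chains yields a solution through a single integral (Lemma \ref{integral}). Countably many solutions do the work of all (Lemma \ref{count}). One criterion, Proposition \ref{key}, then gives the chain recurrent set and its components together. The attractor formula of \cite{Liu1} comes out as a corollary. The definition of random chain recurrence needs one point of care, explained in Remark \ref{local}.

Several ingredients are borrowed. The set of endpoints of chains and the ternary series are Conley's, and both appear in \cite{Liu1,Liu2}. Describing the chain relation by countably many Lyapunov functions is familiar in the deterministic theory \cite{Ak,AW}. Functions with an exact exponential law along random orbits occur in Arnold and Schmalfuss \cite{AS}, and the exponential of the entrance time in \cite{Liu2} is a measurable example. Integration along orbits is classical; see \cite{HMH} for RDS. Lemma \ref{count} is the usual essential supremum argument, applied to random sets much as in Crauel and Scheutzow \cite{CS}.

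\section{Preliminaries}

Until Section 5, $(X,d)$ is a compact metric space. An RDS \cite{Ar} consists of a measurable flow $(\theta_t)_{t\in\mathbb R}$ on $(\Omega,\mathcal F,\mathbb P)$ preserving $\mathbb P$, and a measurable map $(t,\omega,x)\mapsto\varphi(t,\omega)x$, continuous in $x$, such that
\[
\Theta_t(\omega,x):=(\theta_t\omega,\varphi(t,\omega)x)
\]
is a flow on $\Omega\times X$. Thus $\Theta_t$ maps fibres homeomorphically onto fibres. For discrete time, read counting measure for Lebesgue measure below.

We identify a set $V\subset\Omega\times X$ with its fibres $V(\omega)$, and take closures fibrewise. A set with closed fibres is a {\em random closed set} if $d(x,V(\omega))$ is measurable for each $x$, where $d(x,\emptyset)=\infty$. Its complement is a {\em random open set}. The letters $u,v$ denote $X$-valued random variables, and $f(u)$ stands for $\omega\mapsto f(\omega,u(\omega))$. The completion of $\mathcal F$ is $\bar{\mathcal F}$. We use two standard facts \cite[Chapter III]{Cas}.

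\begin{itemize}
\item A {\em Carath\'eodory function} $f:\Omega\times X\to[0,\infty]$, that is, one measurable in $\omega$ and continuous in $x$, is jointly measurable. Its infimum and supremum over a fixed subset of $X$ are measurable. Minimizing over closed balls shows that each set $\{f\le a\}$ is a random compact set.
\item {\em Projection theorem.} If $Y$ is Polish and $M\in\mathcal F\otimes\mathcal B(Y)$, then the projection of $M$ to $\Omega$ belongs to $\bar{\mathcal F}$.
\end{itemize}

\begin{definition}
Let $\epsilon,T$ be positive random variables. An {\em $\epsilon$-$T$-chain} is a sequence $z_i=(\omega_i,x_i)$, $0\le i\le k$, with $k\ge1$, for which there are times $t_i\ge T(\omega_i)$ such that
\[
\omega_i=\theta_{t_i}\omega_{i-1},\qquad d(\varphi(t_i,\omega_{i-1})x_{i-1},x_i)<\epsilon(\omega_i)\qquad(1\le i\le k).
\]
We write $U(S,\epsilon,T)$ for the set of endpoints of the chains that start in $S\subset\Omega\times X$.
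\end{definition}

These are the pull-back chains of \cite{Liu1}, written in the skew product.

\begin{definition}\label{CRdef}
For $E\in\mathcal F$, write $u\rightsquigarrow_E v$ if, for all $\epsilon,T$ and all measurable $F\subset E$,
\[
(\omega,v(\omega))\in U({\rm graph}(u|_F),\epsilon,T)\quad\mbox{for almost every }\omega\in F.
\]
Write $u\sim_E v$ if $u\rightsquigarrow_E v$ and $v\rightsquigarrow_E u$. The {\em random chain recurrent set} is an invariant random compact set $\CR$ such that, for all $u$ and $E$, we have $u\sim_E u$ if and only if $u(\omega)\in\CR(\omega)$ a.s.\ on $E$.
\end{definition}

We shall prove that $\CR$ exists. It is unique up to a null set, since a random compact set is, where nonempty, the closure of countably many measurable selections.

\begin{remark}\label{local}\rm
In \cite{Liu1} the starting points of chains are not explicitly restricted to $F$. Some such restriction is necessary. Let $\varphi$ be the flow of $\dot x=-x(1-x)$ on $[0,1]$ over an ergodic base. Take an event $G$ with $0<\mathbb P(G)<1$, and let $u=1/2$ on $G$ and $u=1$ elsewhere. For any $\epsilon,T$ and almost every $\omega$, a chain can start on the graph of $u$ at the fixed point $1$, jump onto the backward orbit of $(\omega,u(\omega))$, and follow that orbit. The jump is possible because $\limsup_{t\to\infty}\epsilon(\theta_{-t}\omega)>0$. So without the restriction $u$ would be recurrent, whereas the constant $1/2$ is recurrent nowhere, and no set could describe both.

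Corollary \ref{attr} shows that Definition \ref{CRdef} gives exactly the set $\bigcap[A\cup R]$, taken over attractor-repeller pairs, with which \cite[Theorem 3.1]{Liu2} identifies $\CR$. Theorem \ref{main} therefore concerns the same set as \cite{Liu2}.
\end{remark}

\begin{definition}\label{LY}
A measurable function $L:\Omega\times X\to\mathbb R^+$ is a {\em complete Lyapunov function} if:\\
(1) $L(\Theta_tz)=L(z)$ for all $z\in\CR$ and $t>0$;\\
(2) $L(\Theta_tz)<L(z)$ for all $z\notin\CR$ and $t>0$;\\
(3) for each $\omega$, the set $L(\omega,\CR(\omega))$ is compact and nowhere dense in $[0,1]$;\\
(4) whenever $u,v\in\CR$ a.s.\ on $E$, we have $u\sim_E v$ if and only if $L(u)=L(v)$ a.s.\ on $E$.
\end{definition}

As in \cite{Liu2}, conditions (1)--(3) refer to one fixed version of $\CR$, and the nonempty sets $\CR\cap\{L=c\}$ are called the {\em random chain transitive components}. Thus $L$ separates the components, and (4) says that they are the classes of chain equivalence.

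\section{Characterization of chains by eigenfunctions}

Let $\mathcal H$ be the family of Carath\'eodory functions $h:\Omega\times X\to[0,\infty]$ with
\begin{equation}\label{eig}
h\circ\Theta_t=e^t\,h\qquad(t\in\mathbb R).
\end{equation}
It contains the constants $0$ and $\infty$.

\begin{lemma}\label{barrier}
For $h\in\mathcal H$ and an integer $m\ge1$ there are $\epsilon,T$ such that every $\epsilon$-$T$-chain starting in $\{h\ge1/m\}$ ends in $\{h\ge m\}$.
\end{lemma}
\noindent{\bf Proof.} Let $\epsilon(\omega)$ be the minimum of $1$ and the distance between the open sets $\{h(\omega,\cdot)>2m\}$ and $\{h(\omega,\cdot)<m\}$. It is positive by compactness. It is measurable because the distance can be computed on a countable dense subset of $X$. Take $T=\log(3m^2)$. If $h(z_{i-1})\ge1/m$, then $h(\Theta_{t_i}z_{i-1})\ge3m$, and so $h(z_i)\ge m\ge1/m$. Induction finishes the proof. \hfill$\square$

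\medskip
For $V\subset\Omega\times X$ put
\[
V_t=\overline{\bigcup_{s\ge t}\Theta_sV},\qquad A_V=\bigcap_{t}V_t,\qquad B_V=\{z\mid\Theta_tz\in V\mbox{ for some }t\ge0\}.
\]
For a random variable $T$ put $V_T(\omega)=V_{T(\omega)}(\omega)$. Clearly $A_V\subset V_T$. Since $\Theta_sV_t=V_{t+s}$, the set $A_V$ is invariant.

\begin{lemma}\label{integral}
Let $V\subset\Omega\times X$ and let $T$ be a positive random variable. Suppose that $g:\Omega\times X\to[0,1]$ is $\bar{\mathcal F}$-measurable in $\omega$ and that, for almost every $\omega$, the function $g(\omega,\cdot)$ is continuous, equals $1$ on $V_T(\omega)$ and vanishes outside $V(\omega)$. Then there is $h\in\mathcal H$ such that
\[
\{h=\infty\}=A_V,\qquad\{h>0\}=B_V
\]
over a $\theta$-invariant set $\Omega_0$ of full measure.
\end{lemma}
\noindent{\bf Proof.} Choose a null set $N\in\mathcal F$ that contains the exceptional $\omega$, and outside which $g(\cdot,x)$ is $\mathcal F$-measurable for all $x$ in a countable dense set. Put $g=0$ over $N$, so that $g$ becomes a Carath\'eodory function. Let $\Omega_0$ be the set of $\omega$ such that
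\begin{itemize}
\item[(a)] $\theta_s\omega\notin N$ for almost every $s$;
\item[(b)] for each $k\in\mathbb N$, the set $\{s\mid s\ge T(\theta_s\omega)+k\}$ has positive measure.
\end{itemize}
This set is measurable and invariant. By Fubini's theorem, (a) holds almost surely. By the same theorem, the probability that (b) fails for a given $k$ is at most $\mathbb P(T\circ\theta_s>s-k)=\mathbb P(T>s-k)$ for almost every $s$, and so it is $0$. Hence $\mathbb P(\Omega_0)=1$. Define
\begin{equation}\label{h}
h(z)=\int_{-\infty}^{\infty}e^{-s}g(\Theta_sz)\,{\rm d}s
\end{equation}
over $\Omega_0$, and $h=0$ elsewhere. Then $h$ is measurable, and a change of variable gives (\ref{eig}). Fix $z=(\omega,x)$ with $\omega\in\Omega_0$. By (a), the set $N$ can be ignored in (\ref{h}).

If $z\in A_V$, its orbit stays in $V_T$, so $h(z)=\infty$. By Fatou's lemma $h(\omega,\cdot)$ is lower semicontinuous, hence continuous at $x$.

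If $z\notin A_V$, then $x\notin V_t(\omega)$ for some $t$. For all $y$ in the open set $X\setminus V_t(\omega)$ and all $s\le-t$ we have $\Theta_s(\omega,y)\notin V$. Near $x$ the integrand is therefore dominated by $e^{-s}1_{\{s>-t\}}$. So $h(\omega,\cdot)$ is finite and continuous at $x$.

Finally, each of the conditions $h(z)>0$ and $z\in B_V$ implies that $\Theta_rz\in V$ for some real $r$. In that case $\Theta_sz\in V_T$ whenever $s\ge T(\theta_s\omega)+r$. By (b) this happens for a set of positive $s$ of positive measure, so both conditions hold. \hfill$\square$

\begin{proposition}\label{key}
We have $u\rightsquigarrow_E v$ if and only if every $h\in\mathcal H$ satisfies
\begin{equation}\label{crit}
h(u)=0\ \mbox{ or }\ h(v)=\infty\qquad\mbox{a.s.\ on }E.
\end{equation}
\end{proposition}
\noindent{\bf Proof.} Let $u\rightsquigarrow_E v$. Apply the definition to $F=E\cap\{h(u)\ge1/m\}$ and to the $\epsilon,T$ of Lemma \ref{barrier}. This gives $h(v)\ge m$ a.s.\ on $F$. Letting $m\to\infty$ proves (\ref{crit}).

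Conversely, fix $\epsilon,T$ and $F\subset E$. Let $S={\rm graph}(u|_F)$ and $V=S\cup U(S,\epsilon,T)$. Splitting off the last step of a chain shows that
\begin{equation}\label{reach}
U(S,\epsilon,T)=\{(\omega,x)\mid d(x,V_T(\omega))<\epsilon(\omega)\}.
\end{equation}
Similarly, $d(x,V_T(\omega))<r$ means that some chain leads from $S$ to $(\omega,x)$, with the last jump bounded by $r$ in place of $\epsilon(\omega)$. For each length, being such a chain is a measurable condition on $\omega$, the times $t_i$ and the points $x_i$. So $d(x,V_T(\cdot))$ is $\bar{\mathcal F}$-measurable by the projection theorem. By (\ref{reach}), Lemma \ref{integral} applies to
\[
g(\omega,x)=\max\{0,\,1-d(x,V_T(\omega))/\epsilon(\omega)\}.
\]
Since $S\subset B_V$, the resulting $h$ has $h(u)>0$ a.s.\ on $F$. By (\ref{crit}), $h(v)=\infty$ a.s.\ on $F$. Hence $(\omega,v(\omega))\in A_V\subset V_T\subset U(S,\epsilon,T)$ for almost every $\omega\in F$. \hfill$\square$

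\section{Complete Lyapunov function}

\begin{lemma}\label{count}
There is a sequence $(h_n)$ in $\mathcal H$ with the following property. For each $h\in\mathcal H$, for almost every $\omega$ and all $x,y\in X$, if $h(\omega,x)>0$ and $h(\omega,y)<\infty$, then the same two inequalities hold for some $h_n$.
\end{lemma}
\noindent{\bf Proof.} For nonempty sets $O,O'$ in a countable base of $X$, consider the events
\[
E_h(O,O')=\Big\{\omega\ \Big|\ \inf_Oh(\omega,\cdot)>0,\ \sup_{O'}h(\omega,\cdot)<\infty\Big\},\qquad h\in\mathcal H.
\]
Fix $O,O'$. Among the countable unions of these events there is one of maximal probability, namely the union of a maximizing sequence. It contains every $E_h(O,O')$ up to a null set. Let $(h_n)$ list the functions used in these unions, for all pairs $O,O'$.

If $h(\omega,x)>0$ and $h(\omega,y)<\infty$, then by continuity $\omega\in E_h(O,O')$ for some $O\ni x$ and $O'\ni y$. Outside a null set depending only on $h$, it follows that $\omega\in E_{h_n}(O,O')$ for some $n$. \hfill$\square$

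\medskip
Put $l_n=1/(1+h_n)$, a Carath\'eodory function with values in $[0,1]$, and define
\begin{equation}\label{L}
L=\sum_{n=1}^\infty\frac{2\,l_n}{3^n},\qquad K=\{z\mid l_n(z)\in\{0,1\}\mbox{ for all }n\}.
\end{equation}
The next result contains Theorem \ref{main}, together with the ordering of components in \cite[Theorem 4.1]{Liu2}.

\begin{theorem}\label{smain}{\bf (complete Lyapunov function).}
The set $K$ is the random chain recurrent set, and $L$ is a complete Lyapunov function, continuous in $x$. If $C,C'$ are distinct components and for all $\epsilon,T$ some $\epsilon$-$T$-chain leads from $C$ to $C'$, then $L(C)>L(C')$.
\end{theorem}
\noindent{\bf Proof.} The series converges uniformly, so $L$ is a Carath\'eodory function. The set $K$ is invariant by (\ref{eig}). It is a random compact set, being the zero set of $\sum2^{-n}l_n(1-l_n)$. By Proposition \ref{key} and Lemma \ref{count},
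\begin{equation}\label{order}
u\rightsquigarrow_E v\iff\mbox{a.s.\ on $E$, for every $n$, $\ l_n(u)=1$ or $l_n(v)=0$.}
\end{equation}
Taking $v=u$ gives $K=\CR$.

(1) and (2): By (\ref{eig}), $l_n$ is constant along an orbit where it equals $0$ or $1$, and is strictly decreasing along every other orbit.

(3): The set $L(\omega,K(\omega))$ is a continuous image of a compact set, and it lies in the middle-third Cantor set.

(4): For $u,v$ in $K$, the condition in (\ref{order}) reads $l_n(u)\ge l_n(v)$. So $u\sim_E v$ means that $l_n(u)=l_n(v)$ for all $n$, a.s.\ on $E$. This is equivalent to $L(u)=L(v)$ a.s.\ on $E$, because ternary expansions with digits $0$ and $2$ are unique.

For the same reason, each $l_n$ is constant on $C$ and on $C'$. Suppose that $h_n=\infty$ on $C$. Lemma \ref{barrier} with $m=1$ gives $h_n\ge1$ at a point of $C'$, so $h_n=\infty$ on $C'$. Thus $l_n(C)\ge l_n(C')$ for all $n$, and $L(C)>L(C')$ because $C\ne C'$. \hfill$\square$

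\medskip
This also gives \cite[Proposition 4.1]{Liu2}. Random variables in one component are joined by chains in both directions, by (4). Random variables in different components are not, by the last assertion. Note too that the compact set in (3) is unchanged when $\omega$ is replaced by $\theta_t\omega$, so over an ergodic base it is almost surely constant.

It remains to compare $\CR$ with the attractors of \cite{Liu1,Liu2}. A random open set $V$ is a {\em pre-attractor} if $V_T\subset V$ a.s.\ for some positive random variable $T$. Its {\em attractor} is $A_V$, and its {\em repeller} $R_V$ is the complement of $B_V$.

\begin{corollary}\label{attr}
Every pre-attractor $V$ satisfies $\CR\subset A_V\cup R_V$ a.s., and $\CR$ is the intersection of countably many of these sets.
\end{corollary}
\noindent{\bf Proof.} Let $a$ and $b$ be the distances from $x$ to $X\setminus V(\omega)$ and to $V_T(\omega)$, each truncated at $1$. The function $a$ is Carath\'eodory, so $V=\{a>0\}$ is measurable, and $b$ is $\bar{\mathcal F}$-measurable by the projection theorem. Lemma \ref{integral} applies to $g=a/(a+b)$. It gives $h\in\mathcal H$ with $A_V=\{h=\infty\}$ and $R_V=\{h=0\}$ a.s. Lemma \ref{count} with $x=y$ now yields $K\subset A_V\cup R_V$ a.s.

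Conversely, the random open set $V=\{h_n>1\}$ satisfies $\{h_n>e^t\}\subset V_t\subset\{h_n\ge e^t\}$. It is therefore a pre-attractor with $A_V\cup R_V=\{l_n\in\{0,1\}\}$. \hfill$\square$

\begin{remark}\rm
The corollary also covers the universally measurable pre-attractors allowed in \cite{Liu1}. Emptying such a set over a suitable null set makes it $\mathcal F$-measurable and does not enlarge its attractor. By (a) and (b) in the proof of Lemma \ref{integral}, it almost surely leaves the repeller unchanged.
\end{remark}

\section{Extension to noncompact spaces}

For the setting of \cite[Section 5]{Liu2}, only Lemma \ref{barrier} needs a substitute. We do not assert compactness of the range in this case.

\begin{theorem}
Let $X$ be a Polish space. Theorem \ref{smain} remains true with two changes: $\CR$ is a measurable invariant set with closed fibres, and (3) says that $L(\CR)$ lies in the middle-third Cantor set.
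\end{theorem}
\noindent{\bf Proof.} Replace $\mathcal H$ by the family of functions constructed in the second half of the proof of Proposition \ref{key}. That half, Lemma \ref{integral} and Lemma \ref{count} apply without change.

Let $h$ come from $V,\epsilon,T$, and let $m\ge1$ and $\delta>0$. Consider a $\min(\epsilon,\delta)$-$(T+2m)$-chain with $h(z_0)>e^{-m}$. It lies over $\Omega_0$, and (\ref{h}) shows that $\Theta_rz_0\in V$ for some $r\le m$. Hence $\Theta_{t_1}z_0\in V_{T+m}$. By (\ref{reach}), $z_1$ lies in $V$, and it is within $\delta$ of $V_m$. By induction the same holds for the endpoint.

Suppose that $u\rightsquigarrow_E v$. Letting $\delta\to0$ gives $v\in V_m$ a.s.\ on $E\cap\{h(u)>e^{-m}\}$, and letting $m\to\infty$ gives (\ref{crit}). Moreover, such a chain starting in $\{h=\infty\}$ ends in $V$, where $h>0$. These two facts replace the two uses of Lemma \ref{barrier}. \hfill$\square$

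\end{document}
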